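\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Exact recovery from censored edge measurements]
{Exact recovery from censored edge measurements: Short proofs of the
phase transition and of efficient recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Binary labels on the $n$ vertices of a graph are to be decoded from the
parities of its edges, each flipped with probability $\eps$. Abbe,
Bandeira, Bracher and Singer showed that, for Erd\H{o}s--R\'enyi graphs
and $\eps\to1/2$, the threshold for exact recovery is at average degree
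$2\log(n)/(1-2\eps)^2$, and that a semidefinite program succeeds at twice
this degree. We give short, self-contained proofs, all based on one change
of measure. The necessary condition follows from the Cauchy--Schwarz and
Jensen inequalities, applied to all vertices at once. It needs no
selection of vertices, no second moment method and no binomial
asymptotics. The semidefinite program is analyzed without matrix
concentration theorems. The bounds are non-asymptotic and hold at every
noise level. They also remove the degree restriction from the original
necessary condition and improve the original guarantee for regular graphs.
\end{abstract}

\maketitle

\section{Introduction}

In many inference problems the unknowns sit on the vertices of a graph $G$
and the data sit on its edges. The basic Boolean example is
\begin{equation}\label{eq:boolean}
Y=B_G\,x\oplus Z,
\end{equation}
where $B_G$ is the incidence matrix, $x$ is a uniformly random vector of
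$n$ bits, and the entries of $Z$ are independent Bernoulli$(\eps)$
variables. One can read \eqref{eq:boolean} as community detection with
censored edges, as transmission of a graph code over a binary symmetric
channel, or as synchronization over $\{\pm1\}$. \emph{Exact recovery}
means finding $x$, up to complementing all bits, with probability tending
to one.

Abbe, Bandeira, Bracher and Singer \cite{ABBS} located the low-SNR phase
transition for this problem. Their result consists of a necessary
condition valid for every graph, a matching sufficient condition for
maximum likelihood (ML) decoding on Erd\H{o}s--R\'enyi graphs, and a
guarantee for a semidefinite program (SDP). We reprove all three parts.

\begin{itemize}
\item {\bf Necessary condition:} ML decoding can succeed only if every
vertex wins the vote of its incident edges. These events are dependent,
but each edge takes part in only two votes. By Cauchy--Schwarz, the
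probability that all votes are won is then at most the square root of what
it would be under independence. The square root does not move the
threshold, so there is no need to decouple the events.

\item {\bf Sufficient condition:} We treat a missing edge as a third noise
symbol. The cuts are then deterministic, and one union bound suffices.

\item {\bf Efficient recovery:} The SDP is exact when a randomly signed
Laplacian is positive definite on $\one^\perp$. Each edge contributes a
rank-one term to this matrix. For such terms the Chernoff bound follows by
differentiating twice, and its exponent is the one already found for ML
decoding.
\end{itemize}

\section{Related work}

In \cite{ABBS}, the necessary condition is proved by extracting an
independent set of low-degree vertices and estimating a binomial tail with
Stirling's formula. The sufficient condition is proved by first showing
that no cut of the random graph is much smaller than its mean. The SDP is
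analyzed with the matrix Bernstein inequality, which is also the tool of
Bello and Honorio \cite{BH} for general graphs. For fixed $\eps$, Hajek, Wu
and Xu \cite{HWX} found the sharp Erd\H{o}s--R\'enyi threshold. They, and
independently Bandeira \cite{Ban}, showed that the SDP attains it, using
sharp bounds on the norms of random matrices. We recover the
information-theoretic threshold of \cite{HWX}. For the SDP we prove the
theorem of \cite{ABBS}, with its factor $2$, and not this later
improvement.

The converse proofs that we know for such models either pass to a subset
of vertices whose error events can be decoupled \cite{ABBS,ABH,HWX}, or
use the second moment method (see \cite{Abbe}). Avoiding this step is our
main simplification. The inequality that replaces it,
Lemma~\ref{lem:finner}, is a special case of Finner's \cite{Fin}. The
closest earlier use we know is by Pelekis, Ramon and Wang \cite{PRW}, who
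bound the probability that a random graph has no vertex of a given degree.
Bounding a testing error from below by tilting the measure is classical;
see Shannon, Gallager and Berlekamp \cite{SGB}.

The idea of Section~\ref{sec:suff} is known. Averaging the Chernoff bound
over the random graph appears, for instance, in Ahn, Lee and Suh
\cite{ALS}, and a sufficient condition in terms of Hellinger divergences
is due to Chen, Suh and Goldsmith \cite{CSG}. The resulting sum is the one
familiar from the connectivity of random graphs. In Section~\ref{sec:sdp},
the SDP is Singer's \cite{Sin}, the signed Laplacian is the certificate of
\cite{ABBS}, and the trace exponential method is that of Ahlswede and
Winter \cite{AW} and Tropp \cite{Tro}. Lemma~\ref{lem:rankone} is a
rank-one case of Lieb's concavity theorem \cite{Lieb}, in the form used in
\cite{Tro}. We prove every one of these ingredients that we need.

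\section{Model and results}

Let $G=(V,E)$ be a graph on $n\ge2$ vertices with average degree $d$. We
use signs instead of bits, so the labels $g\in\{\pm1\}^V$ are uniform. The
decoder sees the symmetric matrix $W$ with $W_{ij}=\xi_{ij}g_ig_j$ for
$ij\in E$ and zeros elsewhere. The variables $\xi_e$, $e\in E$, are
independent of each other and of $g$, with law
\[
\mu(1)=p(1-\eps),\qquad \mu(-1)=p\eps,\qquad \mu(0)=1-p .
\]
A decoder \emph{succeeds} if it outputs $g$ or $-g$. This model contains
both settings of \cite{ABBS}, each with its degree rate $\alpha$:
\begin{itemize}
\item a deterministic graph is the case $p=1$, with $\alpha=d/\log n$;
\item the Erd\H{o}s--R\'enyi model $\mathrm{ER}(n,p)$ is the case $G=K_n$,
with $\alpha=np/\log n$.
\end{itemize}
We assume $0<\eps<1/2$. The success probability of a fixed decoder is a
polynomial in $\eps$, so our bounds extend to the endpoints by continuity.
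Put $\gamma=1-2\eps$. For a $d$-regular graph with adjacency matrix $A_G$,
let $\lambda_2$ and $\lambda_n$ be the second largest and the smallest
eigenvalue of $A_G/d$.

\begin{theorem}\label{thm:main}
Fix $\delta>0$, and let $G$, $p$ and $\eps$ depend on $n\to\infty$.
\begin{enumerate}
\item[(a)] In either setting, if $\eps\to1/2$ and
$\alpha\le2(1-\delta)/\gamma^2$, then every decoder succeeds with
probability $o(1)$.
\item[(b)] On $\mathrm{ER}(n,p)$, if $\alpha\ge2(1+\delta)/\gamma^2$, then
ML decoding succeeds with probability $1-o(1)$.
\item[(c)] The SDP \eqref{eq:sdp} succeeds with probability at least
$1-n^{-\delta}$ on $\mathrm{ER}(n,p)$ if $\alpha\ge4(1+\delta)/\gamma^2$,
and on a $d$-regular graph if
$\alpha\ge4(1+\delta)/((1-\lambda_2)\gamma^2)$.
\end{enumerate}
\end{theorem}

The paper \cite{ABBS} also states its conditions for general $\eps$
(Theorems 4.1, 4.2, 5.2 and 5.3 of the arXiv version). We deduce each of
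those statements as well.

All the proofs start from one identity. Define $\theta>0$ and
$\Delta\ge0$ by
\[
e^{2\theta}=\frac{1-\eps}{\eps},\qquad
e^{-\Delta}=\sum_s\sqrt{\mu(s)\mu(-s)}=1-p+2p\sqrt{\eps(1-\eps)} ,
\]
so that $\Delta$ is the Bhattacharyya distance of one edge measurement.
Then $\nu(s)=e^{\Delta}\sqrt{\mu(s)\mu(-s)}$ is a symmetric probability
law on $\{-1,0,1\}$, and
\begin{equation}\label{eq:tilt}
\mu(s)=e^{\theta s-\Delta}\,\nu(s).
\qquad\text{Hence}\qquad
\EE\,e^{-\theta\xi}=e^{-\Delta},\quad \EE_\nu\,e^{\theta\xi}=e^{\Delta}.
\end{equation}
Here the subscript $\nu$ means that the noise variables are drawn
independently from $\nu$ instead of $\mu$.

Let $D=D(1/2\,\|\,\eps)=-\frac12\log(1-\gamma^2)$ be the Kullback--Leibler
divergence used in \cite{ABBS}. Then $e^{-\Delta}=1-p(1-e^{-D})$, so
$\Delta=D$ when $p=1$. In general,
\begin{equation}\label{eq:compare}
p\gamma^2/2\;\le\;p(1-e^{-D})\;\le\;\Delta\;\le\;pD ,
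\end{equation}
by $\sqrt{1-\gamma^2}\le1-\gamma^2/2$, by $1-x\le e^{-x}$, and by the
weighted AM--GM inequality, respectively. As $\eps\to1/2$ we have
$D=(1+o(1))\gamma^2/2$.

\section{Information theoretic bounds}

By \eqref{eq:tilt} and the symmetry of $\nu$, the posterior probability of
a labeling $h$ is proportional to $e^{\theta F(h)}$, where
$F(h)=\sum_{ij\in E}W_{ij}h_ih_j$. ML decoding therefore maximizes $F$.
If $g^S$ is $g$ with its signs flipped on $S\subseteq V$, and $\partial S$
is the set of edges with exactly one end in $S$, then
\begin{equation}\label{eq:flip}
F(g)-F(g^S)=2\sum_{e\in\partial S}\xi_e .
\end{equation}

\subsection{A necessary condition}

Let $\phi(t)=e^{-t-2\sqrt t}$ for $t\ge0$. This function is decreasing,
and it is convex because its logarithm is convex.

\begin{theorem}\label{thm:nec}
For all $G$, $p$ and $\eps$, every decoder succeeds with probability at
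most
\[
2\exp\Bigl(-\frac n4\,\phi\bigl((d+1)\Delta\bigr)\Bigr).
\]
In particular, if $(d+1)\Delta\le\log n-3\sqrt{\log n}$, this probability
is at most $2\exp(-\frac14e^{\sqrt{\log n}})=o(1)$.
\end{theorem}

Theorem~\ref{thm:main}(a) follows, because its hypotheses and
\eqref{eq:compare} give $(d+1)\Delta\le(1-\delta+o(1))\log n$ in both
settings. For a deterministic graph and arbitrary $\eps$, we see that
exact recovery requires, for all large $n$,
\[
\frac{d}{\log n}>\frac{1-3/\sqrt{\log n}}{D}-\frac1{\log n}.
\]
This implies \cite[Theorem 4.1]{ABBS}, which assumes $d\le n^\tau$ and has
$1-3\tau/2+o(1)$ in the numerator.

The proof uses two lemmas.

\begin{lemma}[Finner]\label{lem:finner}
Let $f_1,\dots,f_n$ be nonnegative functions of independent, finitely
valued random variables $U_1,\dots,U_N$. If each $U_l$ enters at most two
of the functions, then $\EE\prod_vf_v\le\prod_v(\EE f_v^2)^{1/2}$.
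\end{lemma}

\begin{proof}
Use induction on $N$, the case $N=0$ being trivial. Let $\EE_N$ average
over $U_N$ only, and put $\tilde f_v=(\EE_Nf_v^2)^{1/2}$. At most two of
the $f_v$ involve $U_N$, so Cauchy--Schwarz gives
$\EE_N\prod_vf_v\le\prod_v\tilde f_v$. The $\tilde f_v$ satisfy the
hypothesis for $U_1,\dots,U_{N-1}$, and $\EE\tilde f_v^2=\EE f_v^2$.
\end{proof}

For a sum $T$ of $k$ independent copies of $\xi$, let
$\beta_k=\PP[T<0]+\frac12\PP[T=0]$.

\begin{lemma}\label{lem:vote}
For every $k\ge0$ we have $2\beta_k\ge\phi((k+1)\Delta)$.
\end{lemma}

\begin{proof}
The number $\beta_k$ is the error probability of a majority vote for a
uniform sign $\sigma$, given $\sigma\xi_1,\dots,\sigma\xi_k$. By
\eqref{eq:tilt} this is the optimal test, so $\beta_{k+1}\le\beta_k$. It
is thus enough to show $2\beta_m\ge\phi(m\Delta)$ for even $m$.

Let $T$ have $m$ terms. By \eqref{eq:tilt},
$\PP[T=j]=e^{\theta j-m\Delta}\,\PP_\nu[T=j]$. As $\nu$ is symmetric,
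\[
2\beta_m=e^{-m\Delta}\,\EE_\nu\,e^{-\theta|T|}.
\]
It remains to bound the last expectation below by $e^{-2\sqrt{m\Delta}}$.

If $\Delta\le1$, then $\EE_\nu(\theta\xi)^2\le
2\EE_\nu[\cosh(\theta\xi)-1]=2(e^\Delta-1)\le4\Delta$. Hence
$\EE_\nu\,\theta|T|\le(\EE_\nu(\theta T)^2)^{1/2}\le2\sqrt{m\Delta}$, and
Jensen's inequality gives the bound.

If $\Delta>1$, split $T$ into two halves. Under $\nu$ they are independent
copies of a symmetric variable $T'$ with at most $m+1$ values. By
Cauchy--Schwarz,
\[
\EE_\nu\,e^{-\theta|T|}\ge\PP_\nu[T=0]=\sum_j\PP_\nu[T'=j]^2
\ge\frac1{m+1}\ge e^{-2\sqrt m}\ge e^{-2\sqrt{m\Delta}} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Let $\hat g$ be the lexicographically largest maximizer of $F$. It
maximizes the posterior, so no estimator equals $g$ with higher
probability. If a decoder succeeds with probability $P$, then its output
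times an independent uniform sign equals $g$ with probability $P/2$. Hence
$P\le2\,\PP[\hat g=g]$.

Put $T_v=\sum_{e\ni v}\xi_e$. If $\hat g=g$, then \eqref{eq:flip} with
$S=\{v\}$ and the tie-breaking rule show that the event
\[
A_v=\{T_v>0\}\cup\{T_v=0,\ g_v=1\}
\]
occurs for every $v$. It has probability $1-\beta_{\deg v}$. Each $g_v$
enters one of these events, and each $\xi_e$ enters two. Apply
Lemma~\ref{lem:finner} to their indicators, then Lemma~\ref{lem:vote} and
the convexity of $\phi$:
\[
\PP[\hat g=g]\le\prod_v(1-\beta_{\deg v})^{1/2}
\le\exp\Bigl(-\frac12\sum_v\beta_{\deg v}\Bigr)
\le\exp\Bigl(-\frac n4\,\phi\bigl((d+1)\Delta\bigr)\Bigr).
\]
Finally, $t\le\log n-3\sqrt{\log n}$ implies
$t+2\sqrt t\le\log n-\sqrt{\log n}$.
\end{proof}

\subsection{Sufficient conditions}\label{sec:suff}

\begin{theorem}\label{thm:suff}
On $\mathrm{ER}(n,p)$, write $n\Delta=\log n+c$. Then ML decoding fails
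with probability at most $4e^{1-c/2}$.
\end{theorem}

\begin{proof}
By \eqref{eq:flip}, a failure requires $\sum_{e\in\partial S}\xi_e\le0$
for some $S$ with $1\le|S|\le n/2$. Markov's inequality and
\eqref{eq:tilt} give, on any graph,
\begin{equation}\label{eq:union}
\PP[\text{ML fails}]
\le\sum_{1\le|S|\le n/2}\EE\prod_{e\in\partial S}e^{-\theta\xi_e}
=\sum_{1\le|S|\le n/2}e^{-\Delta|\partial S|}.
\end{equation}
Put $r=2e^{1-c/2}$. We may assume $r\le1/2$, and so $c>0$, since otherwise
the claim is trivial. In $K_n$, the sets of size $k\le n/2$ contribute
\[
\binom nk e^{-\Delta k(n-k)}
\le\Bigl(\frac{en}{k}\,n^{-1+k/n}\,e^{-c/2}\Bigr)^k\le r^k ,
\]
because $n^{k/n}\le1+k\le2k$ by Bernoulli's inequality. The total is at
most $2r$.
\end{proof}

If $\alpha\ge2(1+\delta)/\gamma^2$, then $c\ge\delta\log n$ by
\eqref{eq:compare}, which proves Theorem~\ref{thm:main}(b). More
generally, Theorems~\ref{thm:nec} and~\ref{thm:suff} place the transition
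at $n\Delta=\log n+O(\sqrt{\log n})$, however $p$ and $\eps$ vary. For
fixed $\eps$, this is the threshold
$\alpha(\sqrt{1-\eps}-\sqrt\eps)^2=1$ of \cite{HWX}.

\begin{remark}
Let $a=(n-1)p/\log n>2$ and $s=\sqrt{2/a}$. The condition of
\cite[Theorem 4.2]{ABBS} for general $\eps$ reads
$aD\ge(1-s)^{-1}+\eta$, with an unspecified $\eta=o(1)$. Any
$\eta\in(0,1]$ with $\eta\log n\to\infty$ will do. Indeed, $1/(aD)$ is
then at most both $1-s$ and $1/(1+\eta)$, hence at most their mean. Since
$1/a\le s/2$, we get
\[
\frac1a+\frac1{aD}\le\frac12+\frac1{2(1+\eta)}\le1-\frac\eta4 .
\]
By \eqref{eq:compare},
$n\Delta/\log n\ge a(1-e^{-D})\ge aD/(1+D)\ge1+\eta/4$, so $c\to\infty$.
\end{remark}

\begin{remark}
If a deterministic graph has Cheeger constant $h_G$ and minimum degree
$d_{\min}$, then $|\partial S|\ge h_Gd_{\min}|S|$ for $|S|\le n/2$. So
\eqref{eq:union} is at most $\exp(ne^{-h_Gd_{\min}D})-1$, which tends to
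zero if $h_Gd_{\min}D-\log n\to\infty$. This is the argument given for
\cite[Theorem 4.3]{ABBS}, and we do not change it.
\end{remark}

\section{Computationally efficient recovery}\label{sec:sdp}

The semidefinite relaxation of ML decoding is
\begin{equation}\label{eq:sdp}
\max\ \tr(WX)\qquad\text{subject to}\quad X\succeq0,\quad
X_{ii}=1\ \text{ for all } i .
\end{equation}
It succeeds if $gg^T$ is its only maximizer. Conjugating by $\diag(g)$, we
may assume that $g$ is the all-ones vector $\one$. For an edge $e=ij$, let
$w_e$ be the unit vector with entries $1/\sqrt2$ at $i$ and $-1/\sqrt2$ at
$j$. The Laplacian of $G$ and its signed version are
\[
L_G=2\sum_{e\in E}w_ew_e^T,\qquad M=2\sum_{e\in E}\xi_e\,w_ew_e^T ,
\]
and both annihilate $\one$. Every feasible $X$ satisfies
\[
\tr(W\one\one^T)-\tr(WX)=2\sum_{ij\in E}\xi_{ij}(1-X_{ij})=\tr(MX).
\]
Suppose that $M$ is positive definite on $\one^\perp$. Then
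$\tr(MX)\ge0$, with equality only if the range of $X$ is spanned by
$\one$, that is, only if $X=\one\one^T$. So the SDP can fail only if $M$
has a nonpositive eigenvalue on $\one^\perp$. In that case the nonnegative
random variable $\tr e^{-\theta M/2}-1$ is at least $1$. Hence
\begin{equation}\label{eq:markov}
\PP[\text{SDP fails}]\le\EE\tr e^{-\theta M/2}-1 .
\end{equation}
The next lemma lets us take this expectation one edge at a time.

\begin{lemma}\label{lem:rankone}
Let $H$ be a real symmetric matrix, $w$ a unit vector, and $\zeta$ a
finitely valued real random variable. Then
\[
\EE\tr\exp(H+\zeta\,ww^T)\le\tr\exp\bigl(H+(\log\EE e^\zeta)\,ww^T\bigr).
\]
\end{lemma}

\begin{proof}
Let $A=H+t\,ww^T$ and $f(t)=\tr e^A$. Duhamel's formula
$\frac{d}{dt}e^A=\int_0^1e^{sA}ww^Te^{(1-s)A}\,ds$ gives
\[
f'(t)=w^Te^Aw,\qquad
f''(t)=\int_0^1(w^Te^{sA}w)\,(w^Te^{(1-s)A}w)\,ds .
\]
The squared coordinates of $w$ in an orthonormal eigenbasis of $A$ sum to
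one. So Jensen's inequality gives $w^Te^{sA}w\le(w^Te^Aw)^s$ for
$0\le s\le1$, and therefore $f''\le f'$. This says that
$x\mapsto f(\log x)$ is concave on $(0,\infty)$. Apply Jensen's inequality
to this function and $x=e^\zeta$.
\end{proof}

We have $-\theta M/2=\sum_e(-\theta\xi_e)w_ew_e^T$, and
$\log\EE e^{-\theta\xi_e}=-\Delta$ by \eqref{eq:tilt}. Apply the lemma to
each edge in turn, conditionally on the remaining noise variables. Each
step replaces one coefficient $-\theta\xi_e$ by $-\Delta$, so
$\EE\tr e^{-\theta M/2}\le\tr e^{-\Delta L_G/2}$. Together with
\eqref{eq:markov}, this proves the following.

\begin{theorem}\label{thm:sdp}
Let $0=\kappa_1\le\kappa_2\le\dots\le\kappa_n$ be the eigenvalues of
$L_G$. For all $G$, $p$ and $\eps$,
\[
\PP[\text{\rm SDP fails}]\le\sum_{i=2}^ne^{-\Delta\kappa_i/2}.
\]
\end{theorem}

\subsection{The Erd\H{o}s--R\'enyi model}

For $G=K_n$ we have $\kappa_2=\dots=\kappa_n=n$. By
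Theorem~\ref{thm:sdp} and \eqref{eq:compare}, the SDP fails with
probability at most
\[
ne^{-n\Delta/2}\le n^{1-\alpha\gamma^2/4}.
\]
This is the first half of Theorem~\ref{thm:main}(c). It implies
\cite[Theorem 5.2]{ABBS}, which has the same conclusion under the stronger
assumption $(n-1)p/\log n\ge(1+\delta)(4/\gamma^2+4/(3\gamma))$.

\subsection{Regular graphs}

For a deterministic $d$-regular graph, $\kappa_2=d(1-\lambda_2)$ and
$\Delta=D$. So the SDP fails with probability at most $n^{-\delta}$ as soon
as
\begin{equation}\label{eq:regular}
\frac d{\log n}\ge\frac{2(1+\delta)}{(1-\lambda_2)\,D}.
\end{equation}
Since $D\ge\gamma^2/2$, this completes the proof of
Theorem~\ref{thm:main}.

\begin{remark}
With $\rho=(1+|\lambda_n|)/(1-\lambda_2)\ge1$, the hypothesis of
\cite[Theorem 5.3]{ABBS} is
\[
\frac d{\log n}\ge\frac{4(1+\delta)}{1-\lambda_2}
\Bigl[\rho\Bigl(\frac1{\gamma^2}-1\Bigr)
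+\frac13\Bigl(1+\frac1\gamma\Bigr)\Bigr].
\]
The bracket is at least $\gamma^{-2}-\frac12$. This in turn is at least
$1/(2D)$, because
$2D=\sum_{j\ge1}\gamma^{2j}/j\ge\sum_{j\ge1}2^{1-j}\gamma^{2j}
=\gamma^2/(1-\gamma^2/2)$. So that hypothesis implies \eqref{eq:regular}.
At low SNR, \eqref{eq:regular} is better by the factor $\rho$.
\end{remark}

\section{Directions and open problems}

On $\mathrm{ER}(n,p)$, our bounds ask for $n\Delta>\log n$ for ML decoding
and for $n\Delta>2\log n$ for the SDP, to first order. By \cite{HWX,Ban}
the factor $2$ is not needed. It would be interesting to remove it by an
argument as short as Lemma~\ref{lem:rankone}, with no separate estimate of
the norm of the noise matrix.

For deterministic graphs, Theorem~\ref{thm:nec} sees only the degrees,
whereas \eqref{eq:union} sees every cut. Finner's general inequality
applies to any family of cuts in which each edge is used a bounded number
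of times. This may help with the question, raised in \cite{ABBS}, of which
graph parameter governs exact recovery.

\end{document}
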